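\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,times}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Problem}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rot}{\intercal}
\newcommand{\one}{\mathbf{1}}
\newcommand{\KSc}{\mathsf{KS}_2(c)}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\FNP}{\mathsf{FNP}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\algname}{\textsc{Flip-KS}}
\newcommand{\nae}{\textsf{Monotone NAE-3SAT}}

\title{Is Local Search Enough for the Kadison-Singer Problem\\ in Low Dimensions?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the $\KSc$ problem one is given vectors $v_1,\ldots,v_m\in\R^d$ with
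$\|v_i\|^2\le\alpha$ and $\sum_i v_iv_i^\rot=I$, and looks for a set $S\subseteq[m]$ with
\[
\Big\|\sum_{i\in S}v_iv_i^\rot-\frac12 I\Big\|\le c\sqrt\alpha .
\]
Jourdan, Macgregor and Sun stated two theorems about this problem, and we give a short proof
of each.

Their main theorem says that the problem can be solved up to a factor $1\pm\epsilon$ by a
randomised algorithm in time $m^{\widetilde O(d/\epsilon^2)}$. We show that it is enough to try
all subsets of the longest vectors, and to place the other vectors by moving one at a time.
The analysis is an averaging argument whose only external ingredient is the Golden--Thompson
inequality. Unlike the simplified proof of Brown, Laddha and Singh, it needs no structural
lemma on leverage scores, no convex program and no matrix concentration. It also gives more:
the algorithm is deterministic and runs in time $2^{O(d\log d/\epsilon^2)}\cdot\poly(m,d)$.

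Their second theorem says that $\mathsf{KS}_2(1/(4\sqrt2))$ is $\FNP$-hard. We prove it by one
direct reduction from \nae, in which every vector has at most two non-zero entries.
\end{abstract}

\section{Introduction}

Kadison and Singer~\cite{KS59} asked whether pure states on the diagonal operators on $\ell_2$
extend uniquely to all bounded operators. Weaver~\cite{Wea04} recast their question as one
about splitting a family of short vectors into two spectrally balanced halves, and Marcus,
Spielman and Srivastava~\cite{MSS15} proved that such a split always exists. To study the cost
of finding a split of prescribed quality, Jourdan, Macgregor and Sun~\cite{JMS23} introduced
the problem below. Throughout, $A_S\triangleq\sum_{i\in S}v_iv_i^\rot$.

\begin{problem}[The $\KSc$ problem]
The input is a family $\calI=\{v_i\}_{i=1}^m$ in $\R^d$ with $A_{[m]}=I$ and
$\|v_i\|^2\le\alpha$ for all $i$. The task is to output a set $S\subseteq[m]$ with
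\begin{equation}\label{eq:exact}
\Big(\frac12-c\sqrt\alpha\Big)I\preceq A_S\preceq\Big(\frac12+c\sqrt\alpha\Big)I,
\end{equation}
or to answer no when there is none.
\end{problem}

For large $c$ a solution always exists, and it is now known how to find one in polynomial time
(see Section~\ref{sec:related}). For small $c$ the two theorems of~\cite{JMS23} describe a
contrast: the problem can be approximated quickly when $d$ is small, and it is hard when $d$
is unrestricted. The purpose of this paper is to prove both statements as simply as we can.

\subsection{Our Results}

Given $\epsilon\in(0,1)$, the relaxation of \eqref{eq:exact} considered in~\cite{JMS23} is
\begin{equation}\label{eq:approx}
(1-\epsilon)\Big(\frac12-c\sqrt\alpha\Big)I\preceq A_S\preceq
(1+\epsilon)\Big(\frac12+c\sqrt\alpha\Big)I.
\end{equation}
We prove their main theorem in the following stronger form.

\begin{theorem}\label{thm:algorithm}
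There is a deterministic algorithm, \algname$(\calI,c,\epsilon)$, with the following
properties for every $c>0$, every instance $\calI$ of $\KSc$ and every $\epsilon\in(0,1)$:
\begin{itemize}
\item if some set satisfies \eqref{eq:exact}, it returns a set satisfying \eqref{eq:approx};
\item if no set satisfies \eqref{eq:approx}, it answers no.
\end{itemize}
Its running time is
\[
2^{\min(m,h)}\cdot\poly(m,d)\quad\text{for}\quad
h\triangleq\big\lceil 16\,d\,\lceil\log_2(4d)\rceil/\epsilon^2\big\rceil .
\]
\end{theorem}

\begin{remark}
Theorem~1 of~\cite{JMS23} assumes $d\ge3$, asks for the first property only with probability
$1-2/d$, and allows time $O\big(\binom mn\cdot\poly(m,d)\big)$ for
\[
n=O\left(\frac d{\epsilon^2}\log(d)\,
\max\left(\log\frac1{c\sqrt\alpha},\ \log\frac1{1/2-c\sqrt\alpha}\right)\right).
\]
The maximum is at least $\log4$. With $k=\min(m,h)$ and
$n=\lfloor k/2\rfloor=O(d\log(d)/\epsilon^2)$ we have
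$2^k\le(k+1)\binom kn\le(m+1)\binom mn$, so Theorem~\ref{thm:algorithm} implies that
statement for the whole range of parameters. For fixed $\epsilon$, our running time is
polynomial in $m$ as long as $d=O(\log m/\log\log m)$.
\end{remark}

For the hardness result, let $\calW(\calI)\triangleq\min_{S\subseteq[m]}\|A_S-I/2\|$. Since
$1/\sqrt{24}>1/\sqrt{32}=1/(4\sqrt2)$, the next statement contains Theorem~2 of~\cite{JMS23}.

\begin{theorem}\label{thm:hardness}
Telling instances with $\calW(\calI)=0$ apart from instances with
$\calW(\calI)\ge\sqrt{\alpha}/\sqrt{24}$ is $\NP$-hard, even when $\alpha=3/8$ and $m=O(d)$.
For every $c<1/\sqrt{24}$, and in particular for $c=1/(4\sqrt2)$, the $\KSc$ problem is
$\FNP$-hard.
\end{theorem}

\subsection{Our Techniques}

\paragraph{Proof Sketch of Theorem~\ref{thm:algorithm}.}
The squared norms of the vectors add up to $d$. Hence, apart from the $h$ longest, every vector
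has squared norm $O(\epsilon^2/\log d)$. We guess which of the $h$ longest vectors lie in a
solution $S^\star$. We then move short vectors in and out of the current set $S$ so as to
decrease an exponential potential, which penalises small eigenvalues of $A_S$ and of $I-A_S$.
Averaging over the moves that bring $S$ closer to $S^\star$ shows that some move makes progress
whenever the potential is large.

Each move also has a second-order cost. We weight the average so that all of this cost falls on
the complement of $S$, where \eqref{eq:approx} tolerates an \emph{additive} error of
$\epsilon/2$. This is why the Euclidean norm is an adequate measure of length even when
$1/2-c\sqrt\alpha$ is small, and why leverage scores never appear.

\paragraph{Proof Sketch of Theorem~\ref{thm:hardness}.}
We turn a formula into a cubic graph, with one coordinate per vertex and two vectors per edge.
An off-diagonal entry forces the two vectors of an edge onto the same side of the partition, so
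a good partition assigns a sign to each edge. Each diagonal entry then imposes one linear
equation on the signs. The equation $2x+y+z=0$ copies a truth value, and the equation
$x+y+z=\pm1$ checks a clause. No normal form for the formula has to be established first.

\subsection{Related Work}\label{sec:related}

The algorithm of~\cite{JMS23} enumerates spectral sparsifiers using online row
sampling~\cite{CMP16}; see also Remark~\ref{rem:original}. The simplest earlier proof of their
main theorem that we know is due to Brown, Laddha and Singh~\cite[Corollary~1]{BLS24}, and is
the work closest to ours. They pass to a partition matroid in dimension $2d$. They prove, by an
exchange argument for determinants, that a solution has a small subset relative to which its
other vectors have small leverage scores. They then guess this subset, solve a convex program,
and round it using the matrix Chernoff bound. The result is a randomised algorithm with running
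time $m^{O(d\log d/\epsilon^2)}$. We share their first step of guessing a few important vectors,
and replace everything else by Lemma~\ref{lem:descent}. Their method handles arbitrary matroids
and non-isotropic vectors, which ours does not.

The ingredients of our algorithm are familiar. Enumerating the large items and treating the
small ones greedily goes back to Graham~\cite{Gra69}. Controlling a trace exponential by the
Golden--Thompson inequality is the method of Ahlswede and Winter~\cite{AW02}, which Wigderson
and Xiao~\cite{WX08} derandomised. Local search on a smoothed minimum eigenvalue, analysed by
averaging over moves towards a target solution, is used in experimental design by Allen-Zhu et
al.~\cite{ALSW21} and by Lau and Zhou~\cite{LZ20}.

For large constants $c$, Anari et al.~\cite{AOSS18} gave a subexponential algorithm.
Polynomial-time algorithms were recently announced by Ezeunala and Jiang~\cite{EJ26},
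Kathuria~\cite{Kat26}, and Jadbabaie, Saberi and Sra~\cite{JSS26}, among others. We use none of
these results.

On the hardness side, Spielman and Zhang~\cite{SZ22} obtained the gap $\sqrt\alpha/4$
independently of~\cite{JMS23}, and Vagnozzi~\cite{Vag26} obtained the gap $c\sqrt\alpha$ for $c$
arbitrarily close to $1/2$ (in our normalisation). Both constants are better than ours. All
three proofs first move to a restricted constraint problem in which constraints barely overlap,
by means of gadgets in~\cite{JMS23,SZ22} and of a theorem of Kun in~\cite{Vag26}. Our reduction
omits that stage. It borrows from~\cite{JMS23,SZ22} the use of cancelling off-diagonal entries
to tie vectors together, and from~\cite{JMS23} the spare vector for each clause. Placing the
occurrences of a variable on a cycle is a standard device~\cite{Tov84}.

\subsection{Notation}

We write $\overline S=[m]\setminus S$, and $\triangle$ denotes symmetric difference. The $j$th
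standard basis vector is $\one_j$, and $\|M\|$ is the spectral norm of a matrix $M$. For
symmetric matrices, $M\preceq N$ means that $N-M$ is positive semi-definite; in that case
$\tr(PM)\le\tr(PN)$ for every $P\succeq0$. Running times count arithmetic operations and
comparisons on real numbers. We use the Golden--Thompson inequality~\cite[Section~IX.3]{Bha97}:
for real symmetric matrices $M$ and $N$,
\begin{equation}\label{eq:GT}
\tr e^{M+N}\le\tr\big(e^Me^N\big).
\end{equation}

\section{Algorithm Based on Local Search}

In this section we describe \algname\ and prove Theorem~\ref{thm:algorithm}.

\subsection{Algorithm}

Let $\tau\triangleq1/2-c\sqrt\alpha$. Condition \eqref{eq:exact} says that $A_S\succeq\tau I$
and $A_{\overline S}\succeq\tau I$, and condition \eqref{eq:approx} says that
$(1-\epsilon)\tau I\preceq A_S\preceq(1+\epsilon)(1-\tau)I$.

Two cases are immediate. If $\tau\le\epsilon/2$, then $S=[m]$ satisfies \eqref{eq:approx},
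because $(1+\epsilon)(1-\epsilon/2)\ge1$. If $m\le h$, we can afford to test every subset. So
assume from now on that $\epsilon/2<\tau<1/2$ and $m>h$, and set
\[
\ell\triangleq\lceil\log_2(4d)\rceil,\qquad
\theta\triangleq\frac{2\ell}{\epsilon\tau},\qquad
\rho\triangleq1-\frac{\epsilon}{8\tau}\in\Big[\frac12,1\Big].
\]
Order the vectors by decreasing norm. As $\sum_i\|v_i\|^2=\tr I=d$, we have
\begin{equation}\label{eq:short}
\theta\|v_i\|^2\le\frac{\theta d}{h}\le\frac{\theta\epsilon^2}{16\ell}=1-\rho
\qquad\text{for all } i>h.
\end{equation}
The potential of a set $S\subseteq[m]$ is
\[
\Phi(S)\triangleq\tr e^{X_S}+\tr e^{Y_S},\qquad\text{where}\quad
X_S\triangleq\theta\big(\tau I-A_S\big),\quad
Y_S\triangleq\theta\big(\rho^2\tau I-A_{\overline S}\big).
\]

\begin{algorithm}[H]
\caption{\algname$(\calI,c,\epsilon)$, for $\tau>\epsilon/2$ and $m>h$}\label{alg:flip}
\For{every $T\subseteq[h]$}{
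  $S\gets T$\\
  \For{$j\gets0$ \KwTo $2m^2$}{
    \lIf{$S$ satisfies \eqref{eq:approx}}{\Return $S$}
    $S\gets S\triangle\{i\}$, where $i>h$ minimises $\Phi(S\triangle\{i\})$
  }
}
\Return no
\end{algorithm}

\subsection{Analysis}

We first check that a small potential is all we need.

\begin{lemma}\label{lem:small}
If $\Phi(S)\le4d$, then $S$ satisfies \eqref{eq:approx}.
\end{lemma}

\begin{proof}
Every eigenvalue of $X_S$ and of $Y_S$ is at most $\ln(4d)\le\ell=\theta\cdot\epsilon\tau/2$.
For $X_S$ this gives $A_S\succeq(1-\epsilon/2)\tau I$. For $Y_S$, using
$\rho^2\tau\ge\tau-\epsilon/4$ and $\tau\le1/2$, it gives
$A_{\overline S}\succeq(\rho^2\tau-\epsilon\tau/2)I\succeq(\tau-\epsilon/2)I$. Hence
$A_S\preceq(1-\tau+\epsilon/2)I\preceq(1+\epsilon)(1-\tau)I$.
\end{proof}

Next we bound the effect of moving one short vector.

\begin{lemma}\label{lem:move}
Let $X,Y$ be symmetric matrices and let $\|w\|^2\le1-\rho$. Then, for some $\gamma\ge1$,
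\[
\tr e^{X+ww^\rot}+\tr e^{Y-ww^\rot}\le\tr e^X+\tr e^Y
+\gamma\big(w^\rot e^Xw-\rho\,w^\rot e^Yw\big).
\]
\end{lemma}

\begin{proof}
Let $t=\|w\|^2$ and $\gamma=(e^t-1)/t$, with $\gamma=1$ if $t=0$. Then
$e^{ww^\rot}=I+\gamma ww^\rot$ and $e^{-ww^\rot}=I-\gamma e^{-t}ww^\rot$. Apply \eqref{eq:GT}
to both terms on the left, and use $e^{-t}\ge1-t\ge\rho$.
\end{proof}

The main step shows that, after a correct guess, the search cannot get stuck.

\begin{lemma}\label{lem:descent}
Let $S^\star$ satisfy \eqref{eq:exact}. If $S\cap[h]=S^\star\cap[h]$ and $\Phi(S)>4d$, then
there is an index $i>h$ with
\[
\Phi(S\triangle\{i\})\le\Big(1-\frac1{8m}\Big)\Phi(S).
\]
\end{lemma}

\begin{proof}
Write $X=X_S$, $Y=Y_S$, $p_i=\theta\,v_i^\rot e^Xv_i$ and $q_i=\theta\,v_i^\rot e^Yv_i$, and
define
\[
g_i\triangleq
\begin{cases}
p_i-\rho\,q_i&\text{for } i\in S\setminus S^\star,\\
\rho^{-1}q_i-p_i&\text{for } i\in S^\star\setminus S.
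\end{cases}
\]
All these indices exceed $h$, so by \eqref{eq:short} Lemma~\ref{lem:move} applies to
$w=\sqrt\theta\,v_i$. Removing $i$ from $S$ replaces $(X,Y)$ by $(X+ww^\rot,Y-ww^\rot)$, and
so changes $\Phi$ by at most $\gamma g_i$. Adding $i$ to $S$ has the opposite effect on $(X,Y)$,
and changes $\Phi$ by at most $\gamma(q_i-\rho p_i)=\gamma\rho g_i$. As $\gamma\ge1$ and
$\rho\ge1/2$, in both cases
\begin{equation}\label{eq:gain}
\Phi(S\triangle\{i\})\le\Phi(S)+g_i/2\qquad\text{whenever } g_i<0.
\end{equation}
It remains to find a very negative $g_i$. Summing over $S\triangle S^\star$ gives
\[
\sum_ig_i=\theta\tr\Big(e^X\big(A_{S\setminus S^\star}-A_{S^\star\setminus S}\big)\Big)
+\theta\tr\Big(e^Y\big(\rho^{-1}A_{S^\star\setminus S}-\rho A_{S\setminus S^\star}\big)\Big).
\]
Since $A_{S^\star}\succeq\tau I$ and $A_{\overline{S^\star}}\succeq\tau I$, we have
\begin{align*}
A_{S\setminus S^\star}-A_{S^\star\setminus S}&=A_S-A_{S^\star}\preceq-X/\theta,\\
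\rho^{-1}A_{S^\star\setminus S}-\rho A_{S\setminus S^\star}
&\preceq\rho^{-1}A_{\overline S}-\rho A_{\overline{S^\star}}\preceq-Y/(\rho\theta),
\end{align*}
where the first step of the second line adds
$(\rho^{-1}-\rho)A_{\overline{S\cup S^\star}}\succeq0$. Applying $-xe^x\le1-e^x$ to the
eigenvalues of $X$ and $Y$, we obtain
\[
\sum_ig_i\le-\tr\big(Xe^X\big)-\rho^{-1}\tr\big(Ye^Y\big)
\le\big(d-\tr e^X\big)+\rho^{-1}\big(d-\tr e^Y\big)
\le3d-\Phi(S)<-\frac{\Phi(S)}4 .
\]
The sum has at most $m$ terms, so some $g_i$ is below $-\Phi(S)/(4m)$, and \eqref{eq:gain}
finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algorithm}]
The algorithm only returns sets that satisfy \eqref{eq:approx}, which gives the second property.
For the first, let $S^\star$ satisfy \eqref{eq:exact}, and suppose that the algorithm answers
no. Consider the round $T=S^\star\cap[h]$. Its initial potential is at most
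$2de^{\theta\tau}\le2de^{m/8}$, because $\theta\tau=2\ell/\epsilon\le h/8$. By
Lemma~\ref{lem:small}, every set tested in this round has potential above $4d$. By
Lemma~\ref{lem:descent}, each move therefore multiplies the potential by at most $1-1/(8m)$,
which is less than $e^{-1/(16m)}$. So the set tested after $2m^2$ moves has potential at most
$2d$, a contradiction.

There are $2^h$ rounds. Each makes $O(m^2)$ tests of \eqref{eq:approx}, which are done by
symmetric Gaussian elimination, and $O(m^3)$ evaluations of $\Phi$. It suffices to evaluate
$\Phi$ to within an additive error of $1/(8m)$. Indeed, the chosen move is then within
$1/(4m)\le\Phi(S)/(16m)$ of the best one, so the factor $e^{-1/(16m)}$ above remains valid.
Since $\|X_S\|,\|Y_S\|\le\theta\le4\ell/\epsilon^2\le m$ and $d\le m$, the Taylor polynomial of
degree $6m$ achieves this accuracy. Each round thus takes $\poly(m,d)$ time.
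\end{proof}

\begin{remark}\label{rem:original}
The algorithm printed in the arXiv version of~\cite{JMS23} does not appear to meet its stated
guarantee. It scans the vectors in order, and a stored set may skip $v_i$ only if a coin comes
up heads. For fixed $c,d,\epsilon$ and small $\alpha$, this has probability at most
$p=O(\sqrt\alpha)$. Take $c=1$, $d=3$, $\epsilon=1/2$, and three consecutive blocks of $K$
copies of $\one_1/\sqrt K$, $\one_2/\sqrt K$ and $\one_3/\sqrt K$, with $K$ large and even. A
solution exists, and $p=O(K^{-1/2})$. Any set satisfying \eqref{eq:approx} meets the last block
and skips at least $K/5$ vectors of the first. So the success probability is at most
$2^Kp^{K/5}$, which tends to $0$. The difficulty is that Lemma~2 of that paper applies a
guarantee for a fixed set to a set that depends on the coins. The statement of their theorem is
unaffected, as \cite{BLS24} and Theorem~\ref{thm:algorithm} show.
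\end{remark}

\section{$\FNP$-Hardness of $\mathsf{KS}_2(1/(4\sqrt2))$}

In this section we prove Theorem~\ref{thm:hardness}. As in~\cite{JMS23}, $\FNP$-hardness is
established by showing that it is $\NP$-hard to decide whether a solution exists. We reduce
from the following problem, also known as $2$-colouring of $3$-uniform hypergraphs, which is
$\NP$-complete~\cite{Lov73}.

\begin{problem}[\nae]
Given a set $U$ of variables and a list of three-element subsets of $U$, called clauses, decide
whether some $\sigma:U\to\{\pm1\}$ is non-constant on every clause.
\end{problem}

\begin{proof}[Proof of Theorem~\ref{thm:hardness}]
Discard unused variables and list every clause three times, so that each variable occurs at
least three times. Build a graph with a vertex for each listed clause $C$ and a vertex for each
occurrence $(u,C)$ with $u\in C$. Join the occurrences of each variable in a \emph{cycle}, and
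join each occurrence $(u,C)$ to $C$ by a \emph{spoke}. This graph is simple and cubic.

The instance $\calI$ has one coordinate per vertex and consists of the vectors in
Table~\ref{tab:vectors}, so $\alpha=3/8$ and $m=O(d)$. As in~\cite{JMS23}, the entries come from
a fixed finite set that includes $\pm1/\sqrt8$, so $\calI$ can be written down in polynomial
time.

\begin{table}[ht]
\centering
\begin{tabular}{lcc}
\toprule
Object & Vectors & Squared norm\\
\midrule
cycle edge $\{a,b\}$ & $\one_a/\sqrt8\pm\one_b/\sqrt8$ & $1/4$\\
spoke from occurrence $a$ to clause $C$ & $\one_a/2\pm\one_C/\sqrt8$ & $3/8$\\
clause $C$ & $\one_C/2$ & $1/4$\\
\bottomrule
\end{tabular}
\caption{Each edge contributes two \emph{twin} vectors, and each clause one vector.}
\label{tab:vectors}
\end{table}

Given $S$, give the sign $+1$ to the vectors in $S$ and $-1$ to the others, and let
$M\triangleq A_S-A_{\overline S}$. The graph is simple, so the entry of $M$ at an edge comes
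from that edge's twins alone. It is $0$ if the twins have the same sign, and otherwise has
absolute value $1/4$ or $1/\sqrt8$. Suppose that, for every edge $e$, the twins have a common
sign $s_e$, and let $s_C$ be the sign of $\one_C/2$. Then $M$ is diagonal, with
\begin{equation}\label{eq:diag}
M(a,a)=\frac{2s_e+s_f+s_{f'}}4,\qquad
M(C,C)=\frac{s_{e_1}+s_{e_2}+s_{e_3}+s_C}4 .
\end{equation}
Here $e$ is the spoke and $f,f'$ are the cycle edges at the occurrence $a$, and $e_1,e_2,e_3$
are the spokes at $C$.

\paragraph{The instance is isotropic.}
Taking all signs to be $+1$ in \eqref{eq:diag} gives $A_{[m]}=I$. Consequently $M=2(A_S-I/2)$
for every $S$.

\paragraph{A satisfying assignment gives $\calW(\calI)=0$.}
Let $\sigma$ be non-constant on every clause. Give the spokes of a variable $u$ the sign
$\sigma(u)$ and its cycle edges the sign $-\sigma(u)$, and let
$s_C=-\sum_{u\in C}\sigma(u)\in\{\pm1\}$. Then $M=0$ by \eqref{eq:diag}.

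\paragraph{A set with $\|A_S-I/2\|<1/8$ gives a satisfying assignment.}
For such a set, every entry of $M$ has absolute value less than $1/4$. So all twins agree, and
both expressions in \eqref{eq:diag} vanish. The first forces $s_f=s_{f'}=-s_e$ at every
occurrence. Going round the cycle of a variable $u$, we see that all its spokes have the same
sign, which we call $\sigma(u)$. The second then gives $\sum_{u\in C}\sigma(u)=\pm1$, so
$\sigma$ is non-constant on every clause.

\medskip
Thus satisfiable formulae give $\calW(\calI)=0$, and unsatisfiable ones give
$\calW(\calI)\ge1/8=\sqrt\alpha/\sqrt{24}$. For $c<1/\sqrt{24}$, the instance therefore has a
solution exactly when the formula is satisfiable, and any solution yields a satisfying
assignment.
\end{proof}

\section{Conclusion}

Both theorems of Jourdan, Macgregor and Sun have short proofs. In low dimensions, enumerating
the longest vectors and running local search on the rest gives a deterministic algorithm whose
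exponential cost depends only on $d$ and $\epsilon$. In general dimensions, hardness already
appears for vectors supported on the vertices and edges of a cubic graph. The factor $\log d$ in
our exponent comes from the trace exponential, and it would be interesting to know whether an
equally short argument can remove it.

\begin{thebibliography}{ALSW21}
\small

\bibitem[ALSW21]{ALSW21} Z.~Allen-Zhu, Y.~Li, A.~Singh and Y.~Wang. Near-optimal discrete
optimization for experimental design: a regret minimization approach. \emph{Math. Program.},
186, 2021.

\bibitem[AOSS18]{AOSS18} N.~Anari, S.~Oveis Gharan, A.~Saberi and N.~Srivastava. Approximating
the largest root and applications to interlacing families. In \emph{SODA}, 2018.

\bibitem[AW02]{AW02} R.~Ahlswede and A.~Winter. Strong converse for identification via quantum
channels. \emph{IEEE Trans. Inform. Theory}, 48, 2002.

\bibitem[Bha97]{Bha97} R.~Bhatia. \emph{Matrix Analysis}. Springer, 1997.

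\bibitem[BLS24]{BLS24} A.~Brown, A.~Laddha and M.~Singh. Maximizing the minimum eigenvalue in
constant dimension. arXiv:2401.14317, 2024.

\bibitem[CMP16]{CMP16} M.~B.~Cohen, C.~Musco and J.~Pachocki. Online row sampling. In
\emph{APPROX/RANDOM}, 2016.

\bibitem[EJ26]{EJ26} E.~Ezeunala and H.~Jiang. Kadison--Singer in deterministic polynomial
time. arXiv:2609.17266, 2026.

\bibitem[Gra69]{Gra69} R.~L.~Graham. Bounds on multiprocessing timing anomalies.
\emph{SIAM J. Appl. Math.}, 17, 1969.

\bibitem[JMS23]{JMS23} B.~Jourdan, P.~Macgregor and H.~Sun. Is the algorithmic Kadison-Singer
problem hard? In \emph{ISAAC}, LIPIcs 283, 43:1--43:18, 2023. Numbering follows
arXiv:2205.02161.

\bibitem[JSS26]{JSS26} A.~Jadbabaie, A.~Saberi and S.~Sra. Kadison--Singer partitions and
Bilu--Linial graph signings in polynomial time. arXiv:2609.23855, 2026.

\bibitem[Kat26]{Kat26} T.~Kathuria. A walk from free probability to matrix discrepancy II:
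Weaver's problem and the Kadison-Singer conjecture. arXiv:2609.18913, 2026.

\bibitem[KS59]{KS59} R.~V.~Kadison and I.~M.~Singer. Extensions of pure states.
\emph{Amer. J. Math.}, 81, 1959.

\bibitem[Lov73]{Lov73} L.~Lov\'asz. Coverings and colorings of hypergraphs. In \emph{Proc. 4th
Southeastern Conference on Combinatorics, Graph Theory, and Computing}, 1973.

\bibitem[LZ20]{LZ20} L.~C.~Lau and H.~Zhou. A local search framework for experimental design.
arXiv:2010.15805, 2020.

\bibitem[MSS15]{MSS15} A.~W.~Marcus, D.~A.~Spielman and N.~Srivastava. Interlacing families II:
Mixed characteristic polynomials and the Kadison--Singer problem. \emph{Ann. of Math.}, 182,
2015.

\bibitem[SZ22]{SZ22} D.~A.~Spielman and P.~Zhang. Hardness results for Weaver's discrepancy
problem. In \emph{APPROX/RANDOM}, 2022. arXiv:2205.01482.

\bibitem[Tov84]{Tov84} C.~A.~Tovey. A simplified NP-complete satisfiability problem.
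\emph{Discrete Appl. Math.}, 8, 1984.

\bibitem[Vag26]{Vag26} D.~Vagnozzi. Hardness of algorithmic Kadison-Singer problem from
approximate hypergraph colouring. arXiv:2611.27740, 2026.

\bibitem[Wea04]{Wea04} N.~Weaver. The Kadison--Singer problem in discrepancy theory.
\emph{Discrete Math.}, 278, 2004.

\bibitem[WX08]{WX08} A.~Wigderson and D.~Xiao. Derandomizing the Ahlswede--Winter matrix-valued
Chernoff bound using pessimistic estimators, and applications. \emph{Theory Comput.}, 4, 2008.

\end{thebibliography}

\end{document}
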